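\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tOS}{\widetilde{OS}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}

\title{Multiple Orlik--Solomon algebras of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bershtein, Dotsenko and Khoroshkin proved that the double Orlik--Solomon algebras of the complete graph have dimension $(n+1)^{n-1}$. We compute the Hilbert series for every graph and every number of generators per edge. The answer is Whitney's subgraph expansion with a weight attached to each block. We also show that the formula does not extend to all complex hyperplane arrangements.
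\end{abstract}
\maketitle

\section{Introduction.}

The ground field is $\QQ$. Graphs are finite and simple unless stated otherwise.

\subsection{Summary of results.}
We study the following algebras.

\begin{definition}\label{def}
Let $G$ be a graph and $k\ge1$. The \emph{$k$-fold Orlik--Solomon algebra} $OS_k(G)$ is the super-commutative algebra with odd generators $x_{ij}^c=x_{ji}^c$, where $ij$ is an edge of $G$ and $c\in\{0,\dots,k-1\}$ is a \emph{colour}, and the following relations. Put $x_e(\lambda)=\sum_c x_e^c\lambda^c$. For every cycle with consecutive edges $e_1,\dots,e_m$,
\begin{equation}\label{cyc}
\sum_{r=1}^m(-1)^r x_{e_1}(\lambda)\cdots\widehat{x_{e_r}(\lambda)}\cdots x_{e_m}(\lambda)=0
\end{equation}
identically in $\lambda$. Moreover, monomials with a repeated edge or a cycle vanish:
\begin{equation}\label{dep}
x_e^cx_e^{c'}=0,\qquad x_{e_1}^{c_1}\cdots x_{e_m}^{c_m}=0.
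\end{equation}
The \emph{even} version $OS_k^+(G)$ has even generators $x_{ij}^c=-x_{ji}^c$ and the same relations, with the edges oriented along the cycle and the signs $(-1)^r$ omitted.
\end{definition}

Both algebras are bigraded, by the degree and by the sum of the colours. For $k=1$ they are the Orlik--Solomon algebra \cite{OS} of the graphic arrangement and its commutative analogue \cite{GV,OT}. Their Hilbert series is then determined by the chromatic polynomial, for which Whitney \cite{Wh} gave an expansion over subgraphs. For $k=2$ and the complete graph $K_n$ they are Feigin's double Orlik--Solomon algebras (see Lemma~\ref{same}), and the following is known.

\begin{theorem}[Bershtein, Dotsenko, Khoroshkin \cite{BDK}]\label{old}
$$\dim OS_2(K_n)=\dim OS_2^+(K_n)=(n+1)^{n-1}.$$
\end{theorem}

The proof in \cite{BDK} pairs these algebras with the bi-Hamiltonian operad, whose dimensions were found in \cite{DK}. We use a different method, which allows both the graph and $k$ to be arbitrary.

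A \emph{block} of a graph is a maximal $2$-connected subgraph or a bridge. The \emph{rank} $\rk H$ of a graph $H$ is the number of edges in a spanning forest, so a block with $m$ vertices has rank $m-1$. Our main result is

\begin{theorem}\label{main}
For every graph $G$ and every $k\ge1$, both $OS_k(G)$ and $OS_k^+(G)$ have the bigraded Hilbert series
$$
\sum_{H}(-1)^{|H|-\rk H}\,t^{\rk H}\prod_{B}\bigl(1+q+\dots+q^{(k-1)\rk B}\bigr).
$$
Here $H$ runs over all sets of edges of $G$, and $B$ over the blocks of $H$.
\end{theorem}

Thus the dimension of the double algebra of any graph is the signed sum, over its subgraphs, of the products of the numbers of vertices in the blocks. The formula comes from an explicit resolution (Theorem~\ref{res}). For complete graphs we obtain a monomial basis and a closed formula.

\begin{theorem}\label{complete}
Put $d=k-1$. The Hilbert series of $OS_k(K_n)$ and $OS_k^+(K_n)$, graded by the degree, is the coefficient of $v^n/n!$ in
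$$(1-dtv)\,(1-tv)^{(d-1)/t}\,e^{d(1+nt)v}.$$
For $k=1,2,3,4$ the dimensions are, respectively,
$$n!,\qquad (n+1)^{n-1},\qquad 2^n(n+1)^{n-2},\qquad 3^{n-1}(n+3)(n+1)^{n-3}.$$
\end{theorem}

There is a second natural way to pass from two colours to $k$. Let $\tOS_k(G)$ and $\tOS{}_k^+(G)$ be given by Definition~\ref{def} with $x_e(\lambda)=\sum_c\lambda_cx_e^c$, where $\lambda_0,\dots,\lambda_{k-1}$ are independent variables. For $k\le2$ these are the same algebras as before.

\begin{theorem}\label{linear}
Let $L=z+\cdots$ be the power series such that $y=zL'$ satisfies $zy'=y(1+y)^k$. The Hilbert series of $\tOS_k(K_n)$ and $\tOS{}_k^+(K_n)$ is the coefficient of $z^n/n!$ in $\exp(L(tz)/t)$.
\end{theorem}

\begin{remark}
Theorem~\ref{main} makes sense for any matroid, but it is false for an arrangement of nine planes in $\mathbb{C}^3$. Its analogue for $\tOS_3$ is false for the bipartite graph $K_{2,8}$. Both facts are proved in Section~\ref{counter}. We do not know whether the theorem holds for regular matroids or for real arrangements.
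\end{remark}

\begin{remark}
The number $2^n(n+1)^{n-2}$ also occurs in a conjecture of Kirillov recorded in \cite{BDK}. That conjecture concerns a different algebra, in which \eqref{dep} is not imposed. We make no claim about such algebras.
\end{remark}

\begin{remark}
Free Lie algebras with $k$ compatible brackets were described by Gonz\'alez D'Le\'on \cite{GD}. Their multilinear part for $k=3$, $n=4$ has dimension $235$, whereas the top component of $\tOS_3(K_4)$ has dimension $236$. So the operadic duality of \cite{BDK} does not carry over. Gonz\'alez D'Le\'on and Wachs \cite{GW} extended to all graphs the weighted partition posets associated with compatible brackets. Their invariants differ from ours already for the path on three vertices, where the M\"obius numbers of the maximal elements add up to $5$, while the top component of $OS_2$ has dimension $4$.
\end{remark}

\subsection{Plan of the paper.}
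In Section~\ref{defs} we identify the dual of the top component of $OS_k(G)$ with the lowest cohomology of a complex of connected subgraphs. With constant coefficients this is the atomic complex (see \cite{Yu,Va}). Describing the dual of an algebra of currents by polynomials with conditions on diagonals goes back to Feigin and Stoyanovsky \cite{FS}. In Section~\ref{comb} we filter the complex by the chain of blocks between two chosen vertices. The basic move, which deletes an edge to break a block into a chain, is familiar from the computation of the homology of $2$-connected graphs \cite{BBLSW,Tu}.

Section~\ref{Kn} treats complete graphs, for which the filtration gives the answer at once. Section~\ref{any} treats arbitrary graphs. There we replace forbidden edges by prescribed ones. The induction then produces line bundles of negative degree on $\PP^1$, and it succeeds because these have no cohomology above degree one.

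\section{Definitions and notation.}\label{defs}

The case $k=1$ is obtained from $k=2$ by keeping only the colour $0$. From now on we assume $d=k-1\ge1$. A graph on a given vertex set is identified with its set of edges.

\subsection{The spaces $Q_k(G)$.}
Modulo \eqref{dep}, monomials are coloured forests. Multiply the relation \eqref{cyc} for a cycle $Z$ by a monomial, and consider the multigraph formed by $Z$ and the edges of the monomial. If it has a cycle other than $Z$ (possibly a double edge), all terms of the product vanish. Otherwise all terms are forests with the same partition of the vertices into components.

Let $Q_k(G)$ be the span of the coloured spanning trees of $G$, modulo the relations obtained in this way from connected spanning subgraphs with one cycle. We conclude that
\begin{equation}\label{split}
OS_k(G)\simeq\bigoplus_{\pi}\ \bigotimes_{J\in\pi}Q_k(G|_J),
\end{equation}
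where $\pi$ runs over the partitions of the vertex set. The same holds for $\tOS_k(G)$, with spaces that we denote by $\widetilde Q_k(G)$, and for the even versions.

\begin{lemma}\label{parity}
The odd and even versions of each algebra are isomorphic as vector spaces, by a map that multiplies each coloured forest by a sign.
\end{lemma}

\begin{proof}
Take odd variables $\theta_i$ indexed by the vertices, and put $\theta_{ij}=\theta_i-\theta_j$. To a forest with ordered and oriented edges assign the product of the $\theta_e$. For forests with given components the $\theta_e$ form bases of the same lattice, so these products are $\pm1$ times a fixed nonzero element. Send an odd monomial to the corresponding even monomial multiplied by this sign. This is compatible with reordering and reorienting the edges. Along an oriented cycle $\sum\theta_{e_r}=0$, so $(-1)^r\theta_{e_1}\cdots\widehat{\theta_{e_r}}\cdots\theta_{e_m}$ does not depend on $r$. Hence the two sets of relations correspond.
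\end{proof}

It therefore suffices to study the odd versions.

\begin{lemma}\label{same}
For $G=K_n$ and $k=2$, all relations follow from the quadratic ones. Thus $OS_2(K_n)$ and $OS_2^+(K_n)$ are the algebras of \cite{BDK}.
\end{lemma}

\begin{proof}
As in \cite{BDK}, we shorten cycles. The relation for a triangle reads
\begin{equation}\label{tri}
x_{ij}(\lambda)x_{jl}(\lambda)=x_{il}(\lambda)\bigl(x_{jl}(\lambda)\mp x_{ij}(\lambda)\bigr),
\end{equation}
with the upper sign in the odd case. It turns the relation \eqref{cyc} for a longer cycle through $ij$, $jl$ into a multiple of the relation for the cycle in which these two edges are replaced by $il$. It also shows that, modulo monomials with shorter cycles or repeated edges, the monomial of a cycle is alternating in the colours of its edges. With two colours and at least three edges, it vanishes by induction.
\end{proof}

\subsection{Complexes of connected graphs.}
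Let $A=\bigoplus_{m\in\ZZ}A_m$ be a commutative dg algebra with an additional grading $m$, called the weight. Let $F\subseteq G$ be graphs on a nonempty set $I$. Introduce odd symbols $\omega_e$ of degree $1$, and write $\omega_D$ for the line spanned by the product of the $\omega_e$, $e\in D$.

\begin{definition}
Put
$$
C(G,F;A)=\bigoplus_{H}\ \omega_{H\setminus F}\otimes\bigotimes_{B}A_{d\rk B},
$$
where $H$ runs over the connected graphs on $I$ with $F\subseteq H\subseteq G$, and $B$ over the blocks of $H$. Adding an edge $e=ij$ to $H$ merges the blocks along a path from $i$ to $j$ into one block, whose rank is the sum of their ranks. Let $\mu_e$ multiply the corresponding tensor factors. The differential is the sum of the differential of $A$ and $\sum_e\omega_e\mu_e$, with the Koszul sign rule.
\end{definition}

It squares to zero because $A$ is commutative and associative. We use three algebras $A$. The first is $S=\QQ[\xi,\eta]$. The second is $\Sym V$ with $\dim V=k$; for this algebra only, the weight of a block is taken to be $\rk B$ instead of $d\rk B$. Both lie in cohomological degree zero. The third is defined in Section~\ref{model}.

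\begin{proposition}\label{dual}
If $G$ has $n$ vertices, then
$$Q_k(G)^*=H^{n-1}C(G,\varnothing;S),\qquad \widetilde Q_k(G)^*=H^{n-1}C(G,\varnothing;\Sym V).$$
The sum of the colours corresponds to the degree in $\eta$.
\end{proposition}

\begin{proof}
The complex starts with trees in degree $n-1$, followed by graphs with one cycle. For an edge $e$ of a tree, identify $S_d^*$ with the span of the $x_e^c$ so that evaluation at $(1,\lambda)$ becomes $x_e(\lambda)$. Such evaluations span every $S_m^*$, and the transpose of multiplication sends an evaluation to a tensor product of evaluations. Hence the image of the transpose of the first differential is spanned by the defining relations of $Q_k(G)$. For $\Sym V$, use evaluations at the points of $V^*$.
\end{proof}

\subsection{A model for the cohomology of $\PP^1$.}\label{model}
We use Jouanolou's model for the derived sections of line bundles; compare \cite{FHK}. Put
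$$R=\QQ[\xi,\eta,\xi',\eta']/(\xi\eta'-\eta\xi'-1),\qquad \cA=R\oplus R\varepsilon .$$
Here $\xi,\eta$ have weight $1$, the variables $\xi',\eta'$ have weight $-1$, and $\varepsilon$ has weight $-2$ and degree $1$. The differential is the derivation that kills $\xi,\eta,\varepsilon$ and sends $\xi'$ to $\xi\varepsilon$ and $\eta'$ to $\eta\varepsilon$. Let $\Delta=\xi\otimes\eta-\eta\otimes\xi$.

\begin{lemma}\label{P1}
\begin{enumerate}
\item The complex $\cA_m$ computes $H^\bullet(\PP^1,\cO(m))$. In particular, $S_m\to\cA_m$ is a quasi-isomorphism for $m\ge-1$.
\item For all $m,m'\in\ZZ$, multiplication by $\Delta$ is a quasi-isomorphism
$$\cA_{m-1}\otimes\cA_{m'-1}\longrightarrow\Tot\bigl[\cA_m\otimes\cA_{m'}\to\cA_{m+m'}\bigr],$$
where the arrow in brackets is the product.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $R[1/\xi]=S[1/\xi][\xi']$, with differential $\xi\varepsilon\,\partial/\partial\xi'$. So $\cA[1/\xi]$ is a resolution of $S[1/\xi]$, and similarly for $\eta$. Thus the graded $S$-module $\cA$ defines a resolution of $\cO$ by quasi-coherent sheaves on $\PP^1$. Since $\xi,\eta$ generate the unit ideal of $R$, the augmented \v Cech complex of $R$ for the standard cover is exact. Hence the twists of these sheaves have no higher cohomology, and their sections are the weight components of $\cA$. This proves (1).

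In the same way, the $S\otimes S$-modules $\cA\otimes\cA$ and $\cA$ give acyclic resolutions of the line bundles on $\PP^1\times\PP^1$ and of their restrictions to the diagonal. These resolutions are compatible with the maps in the exact sequence
$$0\to\cO(m-1,m'-1)\xrightarrow{\ \Delta\ }\cO(m,m')\to\cO_{\mathrm{diag}}(m+m')\to0,$$
and (2) follows on taking sections.
\end{proof}

\section{Combinatorial structures.}\label{comb}

In this section we fix a graph $F$ on $I$ and distinct vertices $s,s'$ with $ss'\notin F$. Edges outside $F$ are called \emph{free}. A graph on $I$ is \emph{admissible} if it is connected and contains $F$.

\subsection{Chains and chords.}
In an admissible graph $H$, all simple paths from $s$ to $s'$ traverse the same sequence of blocks $B_1,\dots,B_p$, which we call the \emph{chain} of $H$. They enter $B_i$ at a vertex $u_{i-1}$ and leave it at a vertex $u_i$. We call $u_0=s,u_1,\dots,u_p=s'$ the \emph{nodes}. The inner nodes are exactly the vertices separating $s$ from $s'$. Let $X(H)$ be the set of vertices of the blocks of the chain. It consists of the vertices lying on simple paths from $s$ to $s'$, so deleting edges cannot enlarge it.

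Suppose that $B_i$ is not a bridge and contains $u_{i-1}u_i$ as a free edge. Deleting this edge is called a \emph{reduction}. It replaces $B_i$ by a chain of one or more blocks covering the same vertices, and leaves all other blocks unchanged. Two different reductions of a graph take place in different blocks and commute. Hence all maximal sequences of reductions of $H$ end at the same \emph{reduced} graph $N(H)$.

A \emph{chord} of an admissible graph $M$ is a pair of nodes $u_au_b$, $a<b$, that is not an edge of $M$. It \emph{passes over} the nodes $u_j$ with $a<j<b$. Chords $u_au_b$ and $u_{a'}u_{b'}$ \emph{cross} if $a<a'<b<b'$. A \emph{diagram} is a set of pairwise non-crossing chords.

\begin{lemma}\label{normal}
If $D$ is a diagram on $M$, then $N(M\cup D)=N(M)$. Every admissible graph is uniquely of the form $N\cup D$, with $N$ reduced and $D$ a diagram on $N$.
\end{lemma}

\begin{proof}
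Each outermost chord $u_au_b$ of $D$ merges $B_{a+1},\dots,B_b$ and the chords beneath it into one block of the chain of $M\cup D$. Deleting it is a reduction. This gives the first claim and the uniqueness in the second.

For existence, use induction on the number of edges. Let $H\to H-f$ be a reduction, and write $H-f=N\cup D$. The ends of $f$ are nodes of $H-f$, that is, nodes of $N$ over which no chord of $D$ passes. Hence $D\cup\{f\}$ is a diagram.
\end{proof}

\subsection{Shapes.}
Let $u_0,\dots,u_p$ be the nodes of $N=N(H)$. We call $H$ \emph{good} if $N$ contains all the edges $u_{i-1}u_i$, and \emph{bad} otherwise. In the good case each of these edges belongs to $F$ or is a bridge of $N$.

For a good graph, the \emph{level} of a vertex $v$ is the least $i$ such that every path in $N$ from $v$ to $s'$ contains $u_i$. Let $I_i$ be the set of vertices of level $i$; it contains $u_i$. The \emph{shape} of $H$ is
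$$\sigma=(u_0,\dots,u_p;\ I_0,\dots,I_p).$$
For $i\ge1$ put $Y_i=I_i\cup\{u_{i-1}\}$.

\begin{lemma}\label{shape}
Let $\sigma$ be the shape of some good graph. The reduced good graphs of shape $\sigma$ are exactly the unions $N_0\cup\dots\cup N_p$ of graphs chosen independently as follows.
\begin{itemize}
\item $N_0$ is a connected graph on $I_0$ containing $F|_{I_0}$.
\item If $u_{i-1}u_i\notin F$, then $N_i$ consists of this edge and a connected graph on $I_i$ containing $F|_{I_i}$.
\item If $u_{i-1}u_i\in F$, then $N_i$ is a graph on $Y_i$ that contains $F|_{Y_i}$ and is connected on $I_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N$ be reduced of shape $\sigma$. A vertex of $I_i$ has a simple path to $s'$ avoiding $u_0,\dots,u_{i-1}$, and the part of this path up to $u_i$ lies in $I_i$. So $N$ is connected on $I_i$. Let $vw$ be an edge such that $w$ has level $i$ and $v$ has a smaller level. Every path from $v$ to $s'$ contains $u_{i-1}$, and some path from $w$ does not. Hence $v=u_{i-1}$. If $u_{i-1}u_i$ is free, it is a bridge, so it is the only edge from $u_{i-1}$ to $I_i$. Thus $N$ has the stated form.

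Since $F$ lies in one such $N$, every union of the stated form contains $F$. It is clearly reduced and good, with the prescribed nodes and levels.
\end{proof}

To an admissible graph assign the pair $\alpha(H)=(|X(H)|,|N(H)|)$. To a good graph assign also the pair $\beta(H)=(p,\sum_i i|I_i|)$. Pairs are ordered lexicographically.

\begin{lemma}\label{delete}
Let $H$ and $H-e$ be admissible. Either $N(H-e)=N(H)$ or $\alpha(H-e)<\alpha(H)$. If $H$ is good, then so is $H-e$, and either they have the same shape or $\beta(H-e)<\beta(H)$.
\end{lemma}

\begin{proof}
Write $H=N\cup D$ as in Lemma~\ref{normal}. If $e\in D$, then $N(H-e)=N$ and there is nothing to prove.

Suppose that $e\in N$ and $N-e$ is connected. The nodes of $N$ remain nodes of $N-e$, so $D$ is a diagram on $N-e$. Hence $N(H-e)=N(N-e)$, and $\alpha$ decreases. If $H$ is good, then $e$ is none of the edges $u_{i-1}u_i$, since $e$ is free and is not a bridge. Thus $N-e$ contains the path $u_0\dots u_p$, has the same nodes, and is reduced and good. No level increases, so either the shape is unchanged or $\beta$ decreases.

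Finally, suppose that $e$ is a bridge of $N$. Some chord of $D$ joins the two components of $N-e$, so $e$ is a block of the chain. The chords of $D$ joining these components are nested. Let $f=u_au_b$ be the innermost one. Then $b-a\ge2$, since $f\ne e$. Let $M$ be the union of $N-e$ and the chords of $D$ with both ends among $u_a,\dots,u_b$. The edge $f$ is a bridge of $M$, and the chain of $M$ is
$$B_1,\dots,B_a,\ \{f\},\ B_{b+1},\dots,B_p.$$
So $M$ is reduced, and it is good if $N$ is. The remaining chords of $D$ do not cross $f$, and therefore form a diagram on $M$. Hence $N(H-e)=M$. The chain has become shorter and $X$ has lost the vertex $u_{a+1}$, which proves both claims.
\end{proof}

\begin{proposition}\label{filter}
Let $K_I$ be the complete graph on $I$. The bad graphs span an acyclic subcomplex of $C(K_I,F;A)$. The quotient has a finite filtration whose associated graded complex is $\bigoplus_\sigma C_\sigma$, where $C_\sigma$ is spanned by the summands of the good graphs of shape $\sigma$.
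\end{proposition}

\begin{proof}
By Lemma~\ref{delete}, the bad graphs span a subcomplex, and $\beta$ gives the required filtration of the quotient. Filter the subcomplex by $\alpha$. The associated graded complex is a direct sum over the bad reduced graphs $N$, and the summand of $N$ runs over the diagrams on $N$. Some pair $u_{i-1}u_i$ is a chord of $N$. It crosses no chord, and adding it does not change the vertex set of any block. So the summand is, up to a shift, the cone of an isomorphism.
\end{proof}

\subsection{Complexes of diagrams.}
On a good reduced graph, the chords are the pairs $(a,b)$ with $0\le a<b\le p$ and $b-a\ge2$. For integers $m_1,\dots,m_p$ put
$$
T(m_1,\dots,m_p)=\bigoplus_D\ \omega_D\otimes\bigotimes_{[a,b]}A_{m_{a+1}+\dots+m_b}.
$$
Here $D$ runs over the diagrams of such chords, and $[a,b]$ over the segments into which $[0,p]$ is cut by the nodes that no chord of $D$ passes over. The differential is defined as before; adding a chord that creates a crossing gives zero.

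\begin{lemma}\label{peel}
Let $p\ge2$ and $T=T(m_1,\dots,m_p)$. Let $T'$ be the subcomplex of diagrams having a chord at $0$, and $T''$ that of diagrams containing $(0,2)$. Then
$$T/T'=A_{m_1}\otimes T(m_2,\dots,m_p),\qquad T''=T(m_1+m_2,m_3,\dots,m_p)[-1],$$
and $T''\subseteq T'$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The two equalities are immediate. Filter $T'/T''$ by the least $j\ge3$ with $(0,j)\in D$. For such a diagram the chord $(1,j)$ crosses nothing, and adding or removing it does not change the segments. So each graded piece is, up to a shift, the cone of an isomorphism.
\end{proof}

Let $\nu_i\in\{0,1,2\}$ be the number of elements of $\{i-1,i+1\}\cap\{1,\dots,p\}$. Let $\Delta_j$ be the element $\Delta$ placed in the tensor factors $j$ and $j+1$.

\begin{proposition}\label{chords}
\begin{enumerate}
\item For $A=\cA$, multiplication by $\Delta_1\cdots\Delta_{p-1}$, with values in the summand $D=\varnothing$, is a quasi-isomorphism
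$$\bigotimes_{i=1}^p\cA_{m_i-\nu_i}\longrightarrow T(m_1,\dots,m_p).$$
\item For $A=\Sym V$, the cohomology of $T(1,\dots,1)$, with $p$ entries, is $\Lambda^pV$ in degree zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use induction on $p$, the case $p=1$ being trivial. Put $\nu=\nu_2-1$ and
$$\Phi=\Tot\bigl[\cA_{m_1}\otimes\cA_{m_2-\nu}\to\cA_{m_1+m_2-\nu}\bigr]\otimes\bigotimes_{i\ge3}\cA_{m_i-\nu_i}.$$
Multiplication by $\Delta_2\cdots\Delta_{p-1}$ sends the two terms of $\Phi$ to the summands $D=\varnothing$ and $D=\{(0,2)\}$ of $T$. This is a chain map, because any chord other than $(0,2)$ passes over some $j\ge2$ and kills $\Delta_j$. By induction and Lemma~\ref{peel}, it maps the second term quasi-isomorphically to $T'$ and the first to $T/T'$. So $\Phi\to T$ is a quasi-isomorphism. Compose it with the quasi-isomorphism of Lemma~\ref{P1}(2).

(2) For $m\ge1$ let $Z_{m,r}$ be the kernel of the Koszul differential on $\Sym^mV\otimes\Lambda^rV\subseteq\Sym^mV\otimes V^{\otimes r}$. Up to a scalar, this differential multiplies the first two factors. In particular $Z_{1,r-1}=\Lambda^rV$. We claim that the inclusion of $Z_{m,r}$ into $T(m,1,\dots,1)$, with $r$ entries after $m$, is a quasi-isomorphism. This is clear for $r=0$. For $r\ge1$, induction and Lemma~\ref{peel} show as in (1) that the two-term complex
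$$\Sym^mV\otimes\Lambda^rV\to Z_{m+1,r-1}$$
maps quasi-isomorphically to $T$. Its differential is surjective by exactness of the Koszul complex, and its kernel is $Z_{m,r}$.
\end{proof}

\section{The case of the complete graph.}\label{Kn}

\subsection{The dimension formulae.}
Take $F=\varnothing$. A shape is now an ordered partition $I=I_0\sqcup\dots\sqcup I_p$ with $s\in I_0$ and $s'\in I_p$, together with a vertex $u_i\in I_i$ for each $0<i<p$. By Lemmas~\ref{normal} and~\ref{shape}, for $A=S$ we have
$$C_\sigma=T(d,\dots,d)[-p]\otimes\bigotimes_{i=0}^pC(K_{I_i},\varnothing;S).$$
All weights in $T(d,\dots,d)$ are positive, so its cohomology is the same for $S$ and for $\cA$. Since $d-\nu_i\ge-1$, Proposition~\ref{chords} and Lemma~\ref{P1} show that this cohomology lies in degree zero and has dimension
$$w_1=d+1,\qquad w_p=d^2(d-1)^{p-2}\quad(p\ge2),$$
where $0^0=1$. For $A=\Sym V$ the same holds with $T(1,\dots,1)$ and $w_p=\binom kp$.

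By induction on $|I|$, the cohomology of every $C_\sigma$, and hence of the whole complex, lies in degree $|I|-1$. Its dimension $\ell(I)$ is $1$ for $|I|=1$, and otherwise satisfies
\begin{equation}\label{rec}
\ell(I)=\sum_\sigma w_p\prod_{i=0}^p\ell(I_i).
\end{equation}
By Proposition~\ref{dual}, $\ell(I)$ is the dimension of $Q_k(K_I)$, respectively of $\widetilde Q_k(K_I)$.

\begin{proof}[Proof of Theorems~\ref{complete} and~\ref{linear}]
Let $L(z)$ be the exponential generating function of $\ell$, and $y=zL'$. Then \eqref{rec} says that $L''=(L')^2\sum_{p\ge1}w_py^{p-1}$, that is,
$$zy'=y\Bigl(1+\sum_{p\ge1}w_py^p\Bigr).$$
By \eqref{split}, the exponential generating function of the Hilbert series is $\exp(L(tz)/t)$. For $w_p=\binom kp$ this is Theorem~\ref{linear}.

In the other case the equation is
$$zy'=\frac{y(1+y)^2}{1-(d-1)y}.$$
For $u=y/(1+y)$ it becomes $zu'=u/(1-du)$, so $u=ze^{du}$. The derivative of $L$ with respect to $u$ is $(1-du)/(1-u)$, whence $L=du+(d-1)\log(1-u)$. Therefore
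$$\exp(L(tz)/t)=e^{dv}(1-tv)^{(d-1)/t},\qquad\text{where } v=ze^{dtv}.$$
Lagrange inversion, in the form $[z^n]f(v)=[v^n]f(v)(1-dtv)e^{dntv}$, gives the formula of Theorem~\ref{complete}. For $d=0$ that formula is the classical product $\prod_{j<n}(1+jt)$. The listed dimensions follow by putting $t=1$.
\end{proof}

In particular, we have recovered Theorem~\ref{old} without using operads.

\subsection{A monomial basis.}
Call a word of colours $(c_1,\dots,c_p)$ \emph{normal} if $c_i\ne d$ for $i<p$ and $c_i\ne0$ for $i>1$. In the case of $\tOS_k$, call it normal if it is strictly increasing. In both cases there are $w_p$ normal words of length $p$.

Normal coloured trees on an ordered set are defined recursively. A single vertex is normal. A larger tree is normal if the colours on the path from its smallest vertex to its second smallest vertex form a normal word, and all trees left after deleting the edges of this path are normal.

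\begin{proposition}
The monomials of the forests of normal trees on $\{1,\dots,n\}$ form a basis of $OS_k(K_n)$ and of $OS_k^+(K_n)$. With the second notion of normality, the same holds for $\tOS_k(K_n)$ and $\tOS{}_k^+(K_n)$.
\end{proposition}

\begin{proof}
The number of normal trees satisfies \eqref{rec}, so it is enough to show that they span. Consider a coefficient of \eqref{tri}, and the lexicographically largest pair of colours $(c,c')$ on its left side. The pairs arising in this way are exactly those with $c=d$ or $c'=0$, respectively those with $c\ge c'$. Hence a tree whose path carries a word that is not normal is a combination of trees with a shorter path, or with the same path and a smaller word. Once the word is normal, rewrite the remaining subtrees by induction. This does not affect the path.
\end{proof}

\section{The case of an arbitrary graph.}\label{any}

\subsection{Prescribed edges.}
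In this subsection $A=\cA$. For $J\subseteq I$ write $C(J)=C(K_J,F|_J;\cA)$.

We also need a rooted version. Let $|J|\ge2$, $s\in J$ and $\tau\in\ZZ$. Define $C(J,s;\tau)$ in the same way as $C(J)$, with two changes. We keep only the graphs that remain connected after removing $s$. In such a graph $s$ lies in a single block $B$, and we give this block the weight $d\rk B+\tau$. This class of graphs is closed under adding edges, so we again obtain a complex.

\begin{proposition}\label{vanish}
Let $F$ be any graph on $I$.
\begin{enumerate}
\item The cohomology of $C(I)$ lies in degrees at most $|I|-1$.
\item If $s$ is incident to an edge of $F$, the same holds for $C(I,s;\tau)$, for every $\tau\in\ZZ$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both claims together by induction on $|I|$. First we treat the cases in which no pair $s,s'$ as in Section~\ref{comb} is available.

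If $F$ is complete, then $C(I)$ is $\QQ$ for $|I|=1$ and $\cA_{d(|I|-1)}$ otherwise. Its cohomology lies in degree zero, which gives (1).

Suppose in (2) that $F$ joins $s$ to all other vertices. Every graph occurring in $C(I,s;\tau)$ is then the cone over a connected graph on $I\setminus\{s\}$, and is a single block. So the complex is the tensor product of $\cA_{d(|I|-1)+\tau}$ and a complex with constant coefficients. The latter is the complex of connected spanning subgraphs of the multigraph obtained from $K_{I\setminus\{s\}}$ by contracting the edges of $F$.

For any multigraph with $c$ vertices, the cohomology of such a complex lies in degree $c-1$. Indeed, this is clear if there are no edges, a loop makes the complex acyclic, and any other edge gives the inductive step by deletion and contraction. Here $c\le|I|-1$, and $\cA$ lies in degrees $0$ and $1$. This gives the required bound.

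In the remaining cases choose $s'\ne s$ with $ss'\notin F$, where in (1) we choose $s$ as well. Proposition~\ref{filter} also applies to the rooted complex. Indeed, $H$ and $N(H)$ have the same blocks outside the chain, so $s$ lies in a single block of $H$ if and only if it lies in a single block of $N(H)$. For good graphs this means $I_0=\{s\}$. The shift of one weight plays no role in the proof. It is therefore enough to bound the cohomology of each $C_\sigma$.

In case (1) put $\tau_i=-\nu_i$. In case (2) do the same, except that $\tau_1=\tau-\nu_1$. For $1\le i\le p$ put
$$
P_i=\begin{cases}
C(Y_i,u_{i-1};\tau_i)&\text{if }u_{i-1}u_i\in F,\\
\cA_{d+\tau_i}[-1]\otimes C(I_i)&\text{if }u_{i-1}u_i\notin F.
\end{cases}
$$
By Lemma~\ref{shape}, the summands of $C(I_0)\otimes P_1\otimes\dots\otimes P_p$ are indexed by the reduced graphs $N$ of shape $\sigma$. Each $P_i$ has a distinguished tensor factor, corresponding to the block $B_i$ of the chain of $N$. Multiplication of these factors by $\Delta_1\cdots\Delta_{p-1}$ defines a map
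\begin{equation}\label{qis}
C(I_0)\otimes P_1\otimes\dots\otimes P_p\longrightarrow C_\sigma
\end{equation}
with values in the summands without chords.

The differential of $C_\sigma$ is made up of the differential of $\cA$, the addition of an edge to one of the $N_i$, and the addition of a chord. The first two are $S$-linear in each distinguished factor, so they commute with \eqref{qis}. The third kills one of the $\Delta_j$. Hence \eqref{qis} is a chain map. Filter both sides by the number of edges of $N$. For each $N$, the associated graded map is the map of Proposition~\ref{chords}(1), tensored with the identity on the remaining factors. So \eqref{qis} is a quasi-isomorphism.

All the $I_i$ are proper subsets of $I$. So is $Y_i$ whenever $u_{i-1}u_i\in F$, because $Y_i=I$ forces $p=1$, and $ss'\notin F$. By induction, $C(I_0)$ has cohomology in degrees at most $|I_0|-1$. We claim that $P_i$ has cohomology in degrees at most $|I_i|$.

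If $u_{i-1}u_i\in F$, this is the inductive hypothesis (2). Suppose that $u_{i-1}u_i\notin F$. In case (2) this implies $i>1$: otherwise, since $I_0=\{s\}$, the only edge of $N$ at $s$ would be free, whereas $s$ is incident to an edge of $F\subseteq N$. Thus in both cases $\tau_i\ge-2$, and $d+\tau_i\ge-1$. By Lemma~\ref{P1}, $\cA_{d+\tau_i}$ has no cohomology outside degree zero. The claim now follows from the inductive hypothesis (1).

Adding these bounds, we find that the cohomology of $C_\sigma$ lies in degrees at most $|I|-1$.
\end{proof}

\subsection{Forbidden edges.}

\begin{proposition}\label{forbid}
For all graphs $F\subseteq G$ on $n$ vertices, the cohomology of $C(G,F;\cA)$ lies in degrees at most $n-1$.
\end{proposition}

\begin{proof}
We use induction on the number of edges missing from $G$. If there are none, apply Proposition~\ref{vanish}. Otherwise take $e\notin G$. The graphs containing $e$ span a subcomplex, so there is an exact sequence
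$$0\to C(G+e,F+e;\cA)[-1]\to C(G+e,F;\cA)\to C(G,F;\cA)\to0.$$
It gives an exact sequence
$$H^jC(G+e,F;\cA)\to H^jC(G,F;\cA)\to H^jC(G+e,F+e;\cA),$$
whose outer terms vanish for $j\ge n$.
\end{proof}

\begin{theorem}\label{res}
For every graph $G$ on $n$ vertices there is an exact sequence
$$\cdots\to E_2\to E_1\to E_0\to Q_k(G)\to0,\qquad E_g=\bigoplus_H\ \omega_H^*\otimes\bigotimes_BS^*_{(k-1)\rk B}.$$
Here $H$ runs over the connected spanning subgraphs of $G$ with $n-1+g$ edges, and $B$ over the blocks of $H$. The sequence is equivariant for $\operatorname{Aut}(G)\times GL_2$.
\end{theorem}

\begin{proof}
The inclusion $C(G,\varnothing;S)\to C(G,\varnothing;\cA)$ is a quasi-isomorphism: filter by the number of edges and use Lemma~\ref{P1}(1). The first complex lies in degrees at least $n-1$. The second has no cohomology above $n-1$, by Proposition~\ref{forbid}. Now take duals and use Proposition~\ref{dual}. All maps in $C(G,\varnothing;S)$ are equivariant.
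\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The graded dimension of $S_m$ is $1+q+\dots+q^m$. By Theorem~\ref{res}, the graded dimension of $Q_k(G)$ is the contribution of the connected spanning subgraphs to the stated sum. Summing over partitions as in \eqref{split} gives the formula for $OS_k(G)$, and Lemma~\ref{parity} gives it for $OS_k^+(G)$.
\end{proof}

\subsection{Two counterexamples.}\label{counter}
For a simple matroid, define $OS_k$ by Definition~\ref{def} with circuits in place of cycles. In Theorem~\ref{main}, read blocks as connected components in the sense of matroids.

\begin{example}
Let $k=2$, and consider the affine plane over $\mathbb{F}_3$. It is the matroid of the nine flexes of a smooth complex cubic, and so of an arrangement in $\mathbb{C}^3$. Let $U$ be the two-dimensional space of colours. The component of degree $3$ of $OS_2$ is the cokernel of a $GL(U)$-equivariant map
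$$(U\otimes\Sym^2U)^{\oplus72}\longrightarrow(U^{\otimes3})^{\oplus72}.$$
The summands on the left are indexed by pairs of a line and a point outside it, and those on the right by the bases. The multiplicity of $\Sym^3U$ in the cokernel is the top dimension of the ordinary Orlik--Solomon algebra, which is $16$. The formula of Theorem~\ref{main} predicts the dimension $4\cdot16+2\cdot(144-72)=208$. This is correct only if the map is injective on the two-dimensional irreducible summands.

For non-collinear points let $\varphi(e,f,g)=\pm1$ be the integer representing $\det(f-e,g-e)\in\mathbb{F}_3^*$. This function is alternating, so
$$\sum_{e,f,g}\varphi(e,f,g)\,x_e(v_1)x_f(v_2)x_g(v_3)$$
is symmetric in $v_1,v_2,v_3\in U$; here $x_e(v)$ is the generator of colour $v$. For a line $\{f,g,h\}$ not containing $e$ we have $\varphi(e,f,g)=\varphi(e,g,h)=\varphi(e,h,f)$. Hence the restriction of the sum to $U\otimes\Sym^2U$ is a combination, with nonzero coefficients, of the $72$ components of our map. By symmetry it vanishes on the two-dimensional summand. So the dimension is at least $210$.
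\end{example}

\begin{example}
The analogue of Theorem~\ref{main} for $\tOS_k$ would say that $\dim\widetilde Q_k(G)$ is $(-1)^{n-1}$ times the Euler characteristic of $C=C(G,\varnothing;\Sym V)$. Section~\ref{Kn} proves this for complete graphs. Now take $k=3$ and $G=K_{2,8}$.

In a connected spanning subgraph, some $j\ge1$ of the eight vertices have degree two, and the others have degree one. For $j\ge2$ the subgraph has one block of rank $j+1$ and $8-j$ bridges. So in degrees $8+j$ with $j\ge2$, the complex $C$ agrees with the degree $j$ part of
$$\Gamma\bigl(\PP^2,\ \cO(1)\otimes[(V\oplus V)\otimes\cO\to\cO(1)]^{\otimes8}\bigr).$$
For $j=1$ it has $V\otimes V$ in place of $\Sym^2V$, and its differential factors through the projection. The kernel of the surjection in brackets is $\mathcal{E}\simeq\cO^3\oplus\Omega^1(1)$. Therefore
$$H^{8+j}C=H^j\bigl(\PP^2,\mathcal{E}^{\otimes8}(1)\bigr)\qquad(j\ge2).$$
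This vanishes for $j\ge3$. It is nonzero for $j=2$, since $\mathcal{E}^{\otimes8}(1)$ has the direct summand $(\det\Omega^1(1))^{\otimes4}(1)=\cO(-3)$. So $\dim\widetilde Q_3(K_{2,8})$ is strictly larger than the alternating sum.
\end{example}

\end{document}
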